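\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\title{Symmetry reduction to maximize the $k$-body correlations of a quantum state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We study how large the sum of the squared $k$-body correlations of a quantum state can be. For $n$ qubits, Wyderka and G\"uhne conjectured that product states are optimal once $n$ is large compared with $k$. For general $k$, this was available only for $n\ge(3^k-1)/2$. For $n$ Majorana fermions, Hastings and O'Donnell conjectured that the Lov\'asz theta bound for correlations of even degree $q$ is exactly $\binom{n/2}{q/2}$ for large even $n$. This was known up to an error $O_q(n^{q/2-1})$.

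We reduce both questions by symmetry to a number of eigenvalues that does not depend on $n$, and compare these with their limits as $n\to\infty$. We prove the first conjecture for $n\geq 4k$ and extend it to every local dimension, with a threshold that is optimal up to a factor of about two. We prove the second conjecture for every even $q$ and all even $n\ge 10q^3$.

\section{Introduction}

This paper takes a method of Polak~\cite{Pol} to quantum information theory. Polak proves a family of permutation-invariant matrix inequalities for all $n$ at once. He splits the matrices into a bounded number of blocks and compares each block with its limit as $n\to\infty$. We use this idea to find the maximum of the $k$-body correlations of a state, for spins and for fermions.

Fix a local dimension $D\ge2$ and write $[n]:=\{1,\dots,n\}$. Let $\lambda_1,\dots,\lambda_{D^2-1}$ be traceless Hermitian $D\times D$ matrices with $\Tr\lambda_a\lambda_{a'}=D\delta_{aa'}$. For $D=2$ one can take the Pauli matrices. Given $S\in\binom{[n]}k$ and $a\in[D^2-1]^S$, let $\lambda_{S,a}$ be the operator on $(\C^D)^{\otimes n}$ that acts as $\lambda_{a_x}$ on each site $x\in S$ and as the identity elsewhere. The $k$-th \emph{sector length} of a density matrix $\rho$ is
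\[
A_k(\rho):=\sum_{S,a}(\Tr\rho\,\lambda_{S,a})^2 .
\]
Pure product states attain equality in
\begin{equation}\label{bound}
A_k(\rho)\le (D-1)^k\binom nk .
\end{equation}
Wyderka and G\"uhne~\cite{WG} proved~\eqref{bound} for all qubit states when $k=2$, $n\ge3$ and when $k=3$, $n\ge5$. They conjectured that for every $k$ it holds when $n$ is large enough. The work of Anschuetz, Chen, Kiani and King~\cite{ACKK} implies this for $n\ge(3^k-1)/2$. We show that a linear number of sites suffices, in every local dimension.

\begin{theorem}\label{spins}
Let $D\ge2$, $k\ge1$ and $n\ge 2Dk/(D-1)$. For all real coefficients $h=(h_{S,a})$,
\begin{equation}\label{norm}
\Big\|\sum_{S,a}h_{S,a}\lambda_{S,a}\Big\|^2\le (D-1)^k\binom nk\,\|h\|_2^2 .
\end{equation}
Consequently~\eqref{bound} holds for every state $\rho$.
\end{theorem}

If~\eqref{bound} holds for all states on $n$ sites, then it holds on any larger number of sites, by averaging over the $n$-site marginals. Let $n_0(k,D)$ be the least $n\ge k$ for which it holds for all states.

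\begin{corollary}\label{threshold}
We have $\frac{Dk-1}{D-1}\le n_0(k,D)\le\big\lceil\frac{2Dk}{D-1}\big\rceil$. For qubits, $2k-1\le n_0(k,2)\le4k$.
\end{corollary}

Now let $n$ and $q\ge2$ be even, and let $c_1,\dots,c_n$ be Hermitian operators with $c_xc_y+c_yc_x=2\delta_{xy}$. For $S=\{x_1<\dots<x_q\}$ put $c_S:=\mathrm{i}^{q/2}c_{x_1}\cdots c_{x_q}$. These are Hermitian involutions, and $c_Sc_T=(-1)^{|S\cap T|}c_Tc_S$. Let $G(n,q)$ be the graph on $\binom{[n]}q$ in which $S$ and $T$ are adjacent if $|S\cap T|$ is odd. Hastings and O'Donnell~\cite{HO} showed that its Lov\'asz number $\vartheta$ bounds the sum of the squared expectations of the $c_S$. They conjectured that $\vartheta=\binom{n/2}{q/2}$ for large $n$. We prove their conjecture.

\begin{theorem}\label{fermions}
Let $q\ge2$ and $n\ge10q^3$ be even. Then
\[
\max_\rho\sum_{|S|=q}(\Tr\rho\,c_S)^2=\vartheta(G(n,q))=\binom{n/2}{q/2}.
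\]
\end{theorem}

The tool behind Theorem~\ref{spins} concerns the following matrices. For $u\in\R$ and $n\ge2k\geq0$, define $M_u^{(n,k)}$, with rows and columns indexed by $\binom{[n]}k$, by
\[
M_u^{(n,k)}(S,T):=\frac{(1-u)^{k-l}u^l}{\binom{n-k}l},\qquad l:=|S\setminus T| .
\]
All row sums are $1$. We will see that the eigenvalues tend to $1,\,1-u,\dots,(1-u)^k$ as $n\to\infty$. The next theorem shows that two properties of these limits already hold when $n$ is a constant multiple of $k$.

\begin{theorem}\label{tool}
\begin{enumerate}[label=(\roman*)]
\item If $0\le u\le\frac12$, then $M_u^{(n,k)}$ is positive semidefinite for every $n\ge2k$.
\item If $1\le u<2$, then $M_u^{(n,k)}$ has operator norm $1$ for every $n\ge 2k/(2-u)$.
\end{enumerate}
\end{theorem}

The proofs have three ingredients.
\begin{enumerate}[label=(\alph*)]
\item We bound the square of a Hamiltonian $\sum_SH_S$ by a weighted sum of the products $H_SH_T$, with weights invariant under the symmetric group. Reversing the order of each product leaves the sum unchanged, but gives a second way to estimate it.
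\item We diagonalize the invariant matrices that arise. For spins there is one matrix for each set of fixed sites, invariant under the permutations of the remaining sites.
\item We write each eigenvalue as a main term plus corrections that vanish as $n\to\infty$. For spins we bound the corrections directly. For fermions we absorb them by a fixed point argument, which makes the relevant eigenvalues exactly zero.
\end{enumerate}

\begin{remark}
For $k\ge1$, one eigenvalue of $M_u^{(n,k)}$ is $1-un/(n-k)$ (take $j=1$ in~\eqref{mu} below). It is less than $-1$ when $n<2k/(2-u)$. So the range in Theorem~\ref{tool}(ii) cannot be enlarged.
\end{remark}

\subsection{Motivation}

Since $A_k$ is convex, fully separable states satisfy~\eqref{bound}, and a violation certifies entanglement. This test does not require the parties to align their measurement frames. Theorem~\ref{spins} shows that it can never succeed if $k\le(D-1)n/(2D)$. Inequality~\eqref{norm} gives the largest energy that a Hamiltonian with only $k$-body terms can have for a given Euclidean norm of its coefficients.

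The \emph{commutation index} of a family of observables is the maximum, over all states, of their mean squared expectation. It controls the fluctuations of random Hamiltonians such as the Sachdev--Ye--Kitaev model~\cite{ACKK}. It also enters lower bounds for estimating the observables from single copies of a state~\cite{CGY}. By our results it equals $3^{-k}$ for Pauli operators of weight $k$ if $n\ge4k$. For Majorana monomials it equals $\binom{n/2}{q/2}/\binom nq$ if $n\ge10q^3$.

\subsection{Background: symmetry and anticommutation}

Write $J$ for the all-ones matrix. The Lov\'asz number $\vartheta(G)$ is the least $t$ for which there is a real symmetric matrix $F$ such that
\begin{equation}\label{theta}
F_{vv}=1,\qquad F_{vw}=0\ \text{ for distinct nonadjacent }v,w,\qquad tF-J\succeq0 .
\end{equation}
It is at least the independence number of $G$~\cite{Lov}. We use the following bound from~\cite{HO}.

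\begin{lemma}[\cite{HO}]\label{HOlemma}
Let $(O_v)$ be Hermitian involutions indexed by the vertices of $G$, such that $O_v$ and $O_w$ anticommute whenever $v$ and $w$ are adjacent. Then $\sum_v(\Tr\rho\,O_v)^2\le\vartheta(G)$ for every state $\rho$.
\end{lemma}

Indeed, for real $h$ and $F$ as in~\eqref{theta} we have $(\sum_v h_vO_v)^2\preceq t\sum_{v,w} F_{vw}h_vh_wO_vO_w=t\|h\|_2^2$. Now take $h_v=\Tr\rho\,O_v$.

For graphs in the Johnson scheme, $\vartheta$ is the value of a linear program of Delsarte type~\cite{Del,Sch}. Hastings and O'Donnell solved this program for small fixed $q$. Linz~\cite{Linz} and Anschuetz, Chen, Kiani and King~\cite{ACKK} analysed it for large $n$ and obtained
\[
\vartheta(G(n,q))\le\binom{n/2}{q/2}+O_q(n^{q/2-1}).
\]
Our proof starts from the same program and removes the error term. The independence number of $G(n,q)$ for large $n$ follows from the Deza--Erd\H{o}s--Frankl theorem~\cite{DEF}. See~\cite{McN} for a related use of these graphs in measurement incompatibility.

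For Pauli operators, the case $k=2$ was treated with $\vartheta$ in~\cite{AGK}. The exponential threshold mentioned above comes from a family of $3^k$ pairwise anticommuting operators of weight $k$, given by the ternary tree construction~\cite{JKMN}. At most $2n+1$ Pauli operators on $n$ qubits anticommute pairwise, so such a family does not exist for smaller $n$. We know of no earlier result for general $k$ with $D\ge3$.

The reversal of products in (a) is a partial transposition, as in Rains's semidefinite bounds~\cite{Rai}. It is also related to the use of anticommutators by Bell~\cite{Bel} and Christiansen~\cite{Chr}.

\subsection{Outline of the paper}

Section~\ref{use} derives Theorem~\ref{spins} and Corollary~\ref{threshold} from Theorem~\ref{tool}. Section~\ref{general} computes the eigenvalues that we need. Sections~\ref{prooftool} and~\ref{prooffermions} prove Theorems~\ref{tool} and~\ref{fermions}. In Section~\ref{four} we find the exact qubit threshold for $k=4$.

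\begin{proposition}\label{eight}
We have $n_0(4,2)=8$.
\end{proposition}

Section~\ref{ext} states what remains open. No proof relies on a computer.

\section{How to use Theorem~\ref{tool} to show Theorem~\ref{spins}}\label{use}

Put $b:=n-k$, $H_S:=\sum_ah_{S,a}\lambda_{S,a}$ and $H:=\sum_SH_S$. Fix a unit vector $\psi$ and define
\[
Y:=\sum_{S,T}M^{(n,k)}_{1/D}(S,T)\,\langle\psi,H_SH_T\psi\rangle .
\]
We will show that
\begin{equation}\label{sandwich}
\binom nk^{-1}\|H\psi\|^2\le Y\le(D-1)^k\|h\|_2^2 .
\end{equation}

\paragraph{The lower bound.}
By Theorem~\ref{tool}(i), $M^{(n,k)}_{1/D}$ is positive semidefinite. It has eigenvalue $1$ on the constant vector, so $M^{(n,k)}_{1/D}\succeq\binom nk^{-1}J$. Pairing this with the Gram matrix of the vectors $H_S\psi$ gives the first inequality in~\eqref{sandwich}.

\paragraph{One site.}
Give $\End(\C^D)$ the inner product $D^{-1}\Tr X^*X'$, and let $W:=\C^D\otimes\End(\C^D)$. Define the unitary involution $\sigma$ on $W$ by $\sigma(\varphi\otimes\xi\eta^*):=\xi\otimes\varphi\eta^*$. Checking on rank-one $X'$ shows that
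\begin{equation}\label{swap}
\langle\varphi\otimes X,\sigma(\varphi'\otimes X')\rangle=D^{-1}\langle\varphi,X'X^*\varphi'\rangle .
\end{equation}
Let $\iota_0\colon\C^D\to W$ be the isometry $\varphi\mapsto\varphi\otimes1$. By~\eqref{swap} we have $\iota_0^*\sigma\iota_0=D^{-1}$. Therefore
\[
\iota_1:=(D\sigma\iota_0-\iota_0)/\sqrt{D^2-1}
\]
is an isometry whose range is orthogonal to that of $\iota_0$. Let $W'$ be the orthogonal complement of both ranges. We identify $W$ with $(\C^D\otimes\C^2)\oplus W'$ by writing $\iota_0\varphi=\varphi\otimes e_0$ and $\iota_1\varphi=\varphi\otimes e_1$. Since $\sigma^2=1$, the map $\sigma$ acts on the first summand as $1\otimes\sigma_0$, where
\[
\sigma_0:=\frac1D\begin{pmatrix}1&\sqrt{D^2-1}\\ \sqrt{D^2-1}&-1\end{pmatrix}.
\]
It acts unitarily on $W'$. The subspace $\C^D\otimes\{X:\Tr X=0\}$ is the orthogonal complement of the range of $\iota_0$. So it equals $(\C^D\otimes e_1)\oplus W'$.

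\paragraph{The upper bound.}
View $v_S:=\psi\otimes H_S$ as a vector in $W^{\otimes n}$. Then $\sum_S\|v_S\|^2=\|h\|_2^2$. Since $M_{1/D}^{(n,k)}$ is symmetric, we may replace $H_SH_T$ by $H_TH_S$ in $Y$. The $n$-th tensor power of~\eqref{swap} now gives
\begin{equation}\label{Yswap}
Y=D^n\sum_{S,T}M^{(n,k)}_{1/D}(S,T)\,\langle v_S,\sigma^{\otimes n}v_T\rangle .
\end{equation}
We decompose $W^{\otimes n}$ according to the set $I$ of sites that lie in $W'$:
\[
W^{\otimes n}=\bigoplus_{I\subseteq[n]}K_I\otimes(\C^2)^{\otimes[n]\setminus I},\qquad K_I:=(W')^{\otimes I}\otimes(\C^D)^{\otimes[n]\setminus I}.
\]
On the summand indexed by $I$, the operator $\sigma^{\otimes n}$ acts as $U_I\otimes\sigma_0^{\otimes[n]\setminus I}$, with $U_I$ unitary. The operator $H_S$ is traceless on each site of $S$ and is the identity elsewhere. Hence
\[
v_S=\sum_{I\subseteq S}v_{S,I}\otimes e_{S\setminus I},\qquad v_{S,I}\in K_I,
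\]
where $e_{S\setminus I}$ has a factor $e_1$ on $S\setminus I$ and a factor $e_0$ on $[n]\setminus S$.

Suppose that $I\subseteq S\cap T$, and put $i:=|I|$ and $l:=|S\setminus T|$. Then
\[
\langle e_{S\setminus I},\sigma_0^{\otimes[n]\setminus I}e_{T\setminus I}\rangle=D^{-(n-i)}(-1)^{k-i-l}(D^2-1)^l .
\]
So the coefficient of $\langle v_{S,I},U_Iv_{T,I}\rangle$ in~\eqref{Yswap} is
\[
D^{i-k}\,\frac{(D-1)^{k-l}(-1)^{k-i-l}(D^2-1)^l}{\binom bl}
=(D-1)^k\,\frac{(-1/D)^{k-i-l}(1+1/D)^l}{\binom bl}.
\]
The last fraction is the entry of $M^{(n-i,k-i)}_{1+1/D}$ at $(S\setminus I,T\setminus I)$. Writing $\mathbf v_I:=(v_{S,I})_{S\supseteq I}$, we obtain the block-diagonal form
\[
Y=(D-1)^k\sum_{|I|\le k}\Big\langle\mathbf v_I,\big(M^{(n-|I|,\,k-|I|)}_{1+1/D}\otimes U_I\big)\mathbf v_I\Big\rangle .
\]
The hypothesis on $n$ implies $n-i\ge2D(k-i)/(D-1)$ for $0\le i\le k$. So each block has norm $1$, by Theorem~\ref{tool}(ii). As $\sum_I\|\mathbf v_I\|^2=\|h\|_2^2$, this completes the proof of~\eqref{sandwich}.

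\begin{proof}[Proof of Theorem~\ref{spins}]
Taking the supremum over $\psi$ in~\eqref{sandwich} gives~\eqref{norm}. With $h_{S,a}:=\Tr\rho\,\lambda_{S,a}$ we have $A_k(\rho)=\|h\|_2^2=\Tr\rho H\le\|H\|$. Together with~\eqref{norm}, this gives~\eqref{bound}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{threshold}]
Only the lower bound remains, and it is trivial for $k=1$. The polynomial $\sum_kA_k(\rho)t^k$ is multiplicative under tensor products. It equals $1+(D-1)t$ for a pure state of one site, and $1+(D^2-1)t^2$ for a maximally entangled pair. Let $\rho$ consist of one such pair and $n-2$ pure sites. For $2\le k\le n$ we get
\[
A_k(\rho)-(D-1)^k\binom nk=2(D-1)^{k-1}\binom{n-2}{k-2}\Big(1-\frac{(D-1)(n-k)}{k-1}\Big).
\]
This is positive when $n<(Dk-1)/(D-1)$.
\end{proof}

\section{General theory: the Johnson scheme}\label{general}

Let $n=k+b$ with $b\ge k$. For $0\le l\le k$, let $B_l$ be the matrix on $\binom{[n]}k$ with entry $\binom kl^{-1}\binom bl^{-1}$ at $(S,T)$ if $|S\setminus T|=l$, and $0$ otherwise. Thus $B_l$ averages a function over the sets at distance $l$.

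We recall the standard decomposition, see~\cite{Del,GM}. The real functions on $\binom{[n]}k$ form an orthogonal sum $V_0\oplus\dots\oplus V_k$. Here $V_j$ is spanned by the functions
\begin{equation}\label{fj}
f(S)=\prod_{t=1}^j\big(\mathbf 1[p_t\in S]-\mathbf 1[p'_t\in S]\big),\qquad p_1,p_1',\dots,p_j,p'_j\in[n]\text{ distinct}.
\end{equation}
Each $B_l$ acts on $V_j$ as a scalar $Q_j(l)$. The following classical generating function confines the dependence on $n$ to the numbers $\kappa_s$.

\begin{lemma}\label{gen}
Let $0\le j\le k$, put $m:=k-j$, and put $\kappa_s:=\binom{m+s}s/\binom bs$ for $0\le s\le j$. Then
\begin{equation}\label{geneq}
\sum_{l=0}^k\binom klQ_j(l)\,y^{k-l}z^l=(y+z)^m\sum_{s=0}^j(-1)^s\binom js\kappa_s\,y^{j-s}z^s .
\end{equation}
\end{lemma}

\begin{proof}
Take $f$ as in~\eqref{fj}, and a set $S$ that contains every $p_t$ and no $p'_t$. Then $f(S)=1$. So the left side of~\eqref{geneq} can be computed as follows. Choose $R\subseteq S$ with weight $y^{k-|R|}z^{|R|}$. Replace $R$ by a uniformly random $|R|$-subset of $[n]\setminus S$, and take the expected value of $f$ on the resulting set $T$.

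Expanding the product writes $f(T)$ as a sum of terms $(-1)^s\mathbf 1[P\subseteq T]$. For each $s$ there are $\binom js$ terms, in which $P$ has $j-s$ points in $S$ and $s$ points outside $S$. For $P\subseteq T$ to hold, $R$ must lie among the other $m+s$ points of $S$, and the new points must include $P\setminus S$. The total weight of this event is
\[
y^{j-s}\sum_r\binom{m+s}ry^{m+s-r}z^r\,\frac{\binom rs}{\binom bs}=\kappa_s\,y^{j-s}z^s(y+z)^m .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{tool}: symmetry reduction}\label{prooftool}

We keep the notation of Lemma~\ref{gen}. Since $M_u^{(n,k)}=\sum_l\binom kl(1-u)^{k-l}u^lB_l$, its eigenvalue on $V_j$ is
\begin{equation}\label{mu}
\mu_j=\sum_{s=0}^j\binom js(1-u)^{j-s}(-u)^s\kappa_s .
\end{equation}
The term with $s=0$ is the limit $(1-u)^j$. The other terms tend to $0$ as $n\to\infty$.

\begin{proof}[Proof of Theorem~\ref{tool}]
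(i) Let $X$ be a random variable on $(0,\infty)$ with density proportional to $x^m(1+x)^{-m-b-2}$. By the beta integral,
\[
\E X^s=\frac{(m+s)!\,(b-s)!}{m!\,b!}=\kappa_s\qquad(0\le s\le j).
\]
Hence $\mu_j=\E(1-u-uX)^j$, which is nonnegative for even $j$.

Let $j$ be odd. Since $u\le1-u$, we have $\mu_j\ge(1-u)^j\,\E(1-X)^j$. Substituting $x\mapsto1/x$ on $(1,\infty)$ shows that $\E(1-X)^j$ is a positive multiple of
\[
\int_0^1(1-x)^j\,\frac{x^m-x^{b-j}}{(1+x)^{m+b+2}}\,dx .
\]
This is nonnegative because $b-j\ge m$.

(ii) As $m+s\le k\le b$, we have
\[
\kappa_s=\prod_{t=0}^{s-1}\frac{m+s-t}{b-t}\le\Big(\frac kb\Big)^s .
\]
So~\eqref{mu} gives $|\mu_j|\le(u-1+uk/b)^j=(un/b-1)^j$. The hypothesis $n\ge2k/(2-u)$ says that $un\le2b$. Hence $|\mu_j|\le1=\mu_0$.
\end{proof}

\section{Proof of Theorem~\ref{fermions}}\label{prooffermions}

We apply Section~\ref{general} with $k=q$ and $b=n-q\ge9q^3$. We look for a matrix
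\[
F=B_0+\sum_{r\text{ odd}}\pi_r\binom qrB_{q-r},
\]
where $r$ runs over $1,3,\dots,q-1$. Any such matrix satisfies the first two conditions in~\eqref{theta} for $G(n,q)$. Comparing coefficients in~\eqref{geneq} shows that its eigenvalue on $V_j$ is
\begin{equation}\label{nu}
\nu_j=1+\sum_{s,t}\frac{(-1)^s}{s!\,t!}\,\tau_j(s,t),\qquad
\tau_j(s,t):=\frac{j!}{(j-s)!}\,\frac{m!}{(m-t)!}\,\kappa_s\,\pi_{j-s+t}.
\end{equation}
Here $m=q-j$, and the sum is over the pairs with $0\le s\le j$, $0\le t\le m$ and $j-s+t$ odd. We call these pairs \emph{admissible}.

\begin{proposition}\label{weights}
There exist $\pi_1,\pi_3,\dots,\pi_{q-1}>0$ such that $\nu_j=0$ for all even $j\ge2$ and $\nu_j>0$ for all odd $j$.
\end{proposition}

\begin{proof}
We parametrize the weights by numbers $g_2,g_4,\dots,g_q\in[\frac12,3]$, through
\begin{equation}\label{ratios}
\frac1{\pi_{q-1}}=\frac{q\,g_q}b,\qquad \frac{\pi_{j+1}}{\pi_{j-1}}=\frac{j\,g_j}b\quad(j=2,4,\dots,q-2).
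\end{equation}
All these ratios are less than $1$, so every $\pi_r$ is at least $1$. Put $\varepsilon:=3q^3/b\le\frac13$.

\emph{Step 1: the size of the terms.}
Whenever $s+1\le j$, we have
\[
\frac{\kappa_{s+1}}{\kappa_s}=\frac{m+s+1}{b-s}\le\frac q{b-q}\le\frac{36}{35}\cdot\frac qb .
\]
Each of the following moves between admissible pairs multiplies $\tau_j$ by at most $\varepsilon$.
\begin{itemize}
\item The move $(s,t)\to(s,t+2)$ gives a factor at most $q^2\cdot3q/b$.
\item The move $(s,t)\to(s+1,t+1)$ gives a factor at most $q^2\cdot\frac{36}{35}\,q/b$.
\item The move $(s,0)\to(s+2,0)$ gives, with $r:=j-s\ge3$, a factor at most
\[
r(r-1)\Big(\frac{36}{35}\cdot\frac qb\Big)^2\frac{2b}{r-1}\le\frac{3q^3}b .
\]
\end{itemize}
If $j$ is odd, every admissible pair is reached from $(0,0)$. If $j$ is even, it is reached from $(1,0)$ when $s>t$, and from $(0,1)$ when $s<t$. In each case one first uses moves of the first or third kind, and then moves of the second kind. The number of moves is $\lfloor(s+t)/2\rfloor$.

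\emph{Step 2: odd $j$.}
The negative terms in~\eqref{nu} have $s$ and $t$ both odd, and $\tau_j(0,0)=\pi_j$. By Step~1,
\[
\nu_j\ge1+\pi_j\big(1-\sinh^2\sqrt\varepsilon\,\big)>0 .
\]
This holds for every choice of the $g_j$.

\emph{Step 3: even $j\ge2$.}
We have $\tau_j(1,0)=j(m+1)\pi_{j-1}/b$, and $\tau_j(0,1)=m\pi_{j+1}$ if $j<q$. Moreover,
\[
\sum_{p\ge1}\varepsilon^p\sum_{\substack{s+t=2p+1\\ s>t}}\frac1{s!\,t!}=\sum_{p\ge1}\frac{(4\varepsilon)^p}{(2p+1)!}<\frac14 ,
\]
and the same holds for $s<t$. Collecting the terms with $s<t$ and those with $s>t$, we obtain
\[
\nu_j=1+m\pi_{j+1}(1+\theta_j)-\frac{j(m+1)}b\,\pi_{j-1}(1+\theta'_j).
\]
Here $\theta_j$ and $\theta_j'$ are continuous functions of $(g_2,\dots,g_q)$ with absolute value at most $\frac14$. The middle term is absent for $j=q$. By~\eqref{ratios}, the equations $\nu_j=0$ are equivalent to
\begin{equation}\label{fixed}
g_q=1+\theta'_q,\qquad g_j=\frac{(m+1)(1+\theta'_j)}{m(1+\theta_j)+1/\pi_{j+1}}\quad(j<q).
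\end{equation}
As $n\to\infty$, the right sides tend to the constants $1$ and $(m+1)/m$. For the given $n$ they lie in $[\frac35,\frac52]$, because $m\ge2$ and $\pi_{j+1}\ge1$ when $j<q$. So they define a continuous map from $[\frac12,3]^{q/2}$ to itself. By Brouwer's fixed point theorem, \eqref{fixed} has a solution.
\end{proof}

To compute the remaining eigenvalue $\nu_0$, partition $[n]$ into $n/2$ pairs. Let $\mathcal E$ be the family of unions of $q/2$ of these pairs, and let $\chi$ be its indicator vector. The family $\mathcal E$ is independent in $G(n,q)$ and has size $\binom{n/2}{q/2}$.

\begin{lemma}\label{design}
The vector $\chi$ is orthogonal to $V_j$ for every odd $j$.
\end{lemma}

\begin{proof}
Let $f$ be as in~\eqref{fj}. Form a multigraph whose vertices are the $n/2$ pairs, with an edge for each $t$ between the pairs containing $p_t$ and $p'_t$. All degrees are at most $2$. Since $j$ is odd, some component is a cycle or a path with an odd number of edges. A loop counts as a cycle.

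If $S\in\mathcal E$ and $f(S)\ne0$, then $S$ contains exactly one end of each edge. So in the case of an odd cycle, $f$ vanishes on $\mathcal E$. In the case of an odd path, reversing the path permutes $\mathcal E$ and changes the sign of $f$. In both cases $\sum_{S\in\mathcal E}f(S)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fermions}]
Take the weights from Proposition~\ref{weights}. Since $\mathcal E$ is independent, $\chi^{\sf T}F\chi=|\mathcal E|$. By Lemma~\ref{design} and Proposition~\ref{weights}, only $V_0$ contributes to this quadratic form. Thus $|\mathcal E|=\nu_0|\mathcal E|^2/\binom nq$. All other eigenvalues of $F$ are nonnegative, so
\[
F\succeq\nu_0\binom nq^{-1}J=|\mathcal E|^{-1}J .
\]
Hence $\vartheta(G(n,q))\le|\mathcal E|$. The operators $c_S$ with $S\in\mathcal E$ commute, and in a common eigenvector each has expectation $\pm1$. Together with Lemma~\ref{HOlemma}, this gives
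\[
|\mathcal E|\le\max_\rho\sum_S(\Tr\rho\,c_S)^2\le\vartheta(G(n,q))\le|\mathcal E| .\qedhere
\]
\end{proof}

\section{Verification of Proposition~\ref{eight}}\label{four}

The six-qubit hexacode state has $\sum_kA_kt^k=1+45t^4+18t^6$, see~\cite{CRSS}. Adding one pure qubit gives a seven-qubit state with $A_4=45>\binom74$. So $n_0(4,2)\ge8$.

For the converse, let $n=8$ and $k=b=4$. Say that two Pauli operators $\lambda_{S,a}$ and $\lambda_{T,a'}$ have \emph{type} $(l,s)$ if $|S\setminus T|=l$ and the labels $a,a'$ differ on exactly $s$ sites of $S\cap T$. They anticommute precisely when $s$ is odd. Let $B_{l,s}$ be the symmetric matrix that averages over the operators of type $(l,s)$ relative to a given one. Put $F:=\sum_{l,s}\phi_{l,s}B_{l,s}$, where
\[
\Phi(x,y,w)=\sum_{l,s}\phi_{l,s}\,x^{4-l-s}y^sw^l:=x^4+2x^3y+(2x^2y+16y^3)w+42xyw^2+18yw^3 .
\]
Then $F$ has unit diagonal and vanishes on distinct commuting pairs.

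The functions on pairs $(S,a)$ are spanned by those of the form
\[
\mathbf 1[I\subseteq S]\;f(S\setminus I)\prod_{x\in I}g_x(a_x).
\]
Here $I\subseteq[8]$ has size $i\le4$, each $g_x\colon[3]\to\R$ has sum zero, and $f$ lies in the space $V_j$ for $(4-i)$-subsets of $[8]\setminus I$. When $B_{l,s}$ is applied to such a function, a site of $I$ contributes a factor $1$ if the labels agree there and $-\frac12$ if they differ. It contributes $0$ if it lies outside $S\cap T$. So these functions are eigenvectors of $F$, with eigenvalues
\[
\binom4i^{-1}\sum_l d_{i,l}\,Q_j(l),\qquad\text{where }\sum_{i,l}d_{i,l}z^iw^l:=\Phi(1+z,1-\tfrac z2,w).
\]
The numbers $Q_j(l)$ are given by~\eqref{geneq} with $k=4-i$ and $b=4$. Table~\ref{tab} lists the results.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c||ccccc|}
\hline
$i$&$(d_{i,0},d_{i,1},\dots)$&$j=0$&$j=1$&$j=2$&$j=3$&$j=4$\\\hline
$0$&$(3,18,42,18,0)$&$81$&$3$&$1/2$&$3$&$1$\\
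$1$&$(9,-21,21,-9)$&$0$&$7/8$&$1/4$&$5$&\\
$2$&$(9,12,-21)$&$0$&$15/4$&$5/12$&&\\
$3$&$(3,-3)$&$0$&$15/16$&&&\\
$4$&$(0)$&$0$&&&&\\\hline
\end{tabular}
\caption{\small The eigenvalues of $F$ for weight-four Pauli operators on eight qubits.}\label{tab}
\end{table}

All eigenvalues are nonnegative, and the constant vector has eigenvalue $81$. The matrix has order $81\cdot70$, so $F\succeq J/70$. Lemma~\ref{HOlemma} gives $A_4(\rho)\le70=\binom84$ for every state $\rho$ of eight qubits. This proves Proposition~\ref{eight}.

\section{Possible extensions}\label{ext}

We have determined $n_0(k,D)$ only up to a factor of about two. For qubits, the values $3,5,8$ at $k=2,3,4$ suggest asking whether $n\ge2k$ always suffices. Part (i) of Theorem~\ref{tool} already holds in that range, so the loss comes entirely from part (ii). Section~\ref{four} shows that weights depending on the labels as well as on the supports can do better. We do not know such weights for general $k$.

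We do not claim that the threshold $10q^3$ in Theorem~\ref{fermions} is optimal. It would be interesting to know the true order of growth, and whether the bound on the correlations holds for smaller $n$ than the formula for $\vartheta$ does.

\begin{thebibliography}{99}\small
\bibitem{ACKK} E.R. Anschuetz, C.-F. Chen, B.T. Kiani and R. King, Strongly interacting fermions are non-trivial yet non-glassy, arXiv:2408.15699 (2024).
\bibitem{AGK} E.R. Anschuetz, D. Gamarnik and B.T. Kiani, Bounds on the ground state energy of quantum $p$-spin Hamiltonians, arXiv:2404.07231 (2024).
\bibitem{Bel} J.S. Bell, On a conjecture of C.N. Yang, \emph{Phys. Lett.} 2 (1962), 116.
\bibitem{CRSS} A.R. Calderbank, E.M. Rains, P.W. Shor and N.J.A. Sloane, Quantum error correction via codes over GF(4), \emph{IEEE Trans. Inform. Theory} 44 (1998), 1369--1387.
\bibitem{CGY} S. Chen, W. Gong and Q. Ye, Optimal tradeoffs for estimating Pauli observables, \emph{Proc. FOCS} (2024).
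\bibitem{Chr} M.R. Christiansen, Hilbert--Schmidt estimates for fermionic 2-body operators, \emph{Comm. Math. Phys.} 405 (2024), 18.
\bibitem{Del} P. Delsarte, An algebraic approach to the association schemes of coding theory, \emph{Philips Res. Rep. Suppl.} 10 (1973).
\bibitem{DEF} M. Deza, P. Erd\H{o}s and P. Frankl, Intersection properties of systems of finite sets, \emph{Proc. London Math. Soc.} 36 (1978), 369--384.
\bibitem{GM} C. Godsil and K. Meagher, \emph{Erd\H{o}s--Ko--Rado Theorems: Algebraic Approaches}, Cambridge University Press, 2016.
\bibitem{HO} M.B. Hastings and R. O'Donnell, Optimizing strongly interacting fermionic Hamiltonians, \emph{Proc. STOC} (2022), arXiv:2110.10701.
\bibitem{JKMN} Z. Jiang, A. Kalev, W. Mruczkiewicz and H. Neven, Optimal fermion-to-qubit mapping via ternary trees with applications to reduced quantum states learning, \emph{Quantum} 4 (2020), 276.
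\bibitem{Linz} W. Linz, $L$-systems and the Lov\'asz number, arXiv:2402.05818 (2024).
\bibitem{Lov} L. Lov\'asz, On the Shannon capacity of a graph, \emph{IEEE Trans. Inform. Theory} 25 (1979), 1--7.
\bibitem{McN} D. McNulty, A graph-theoretic approach to quantum measurement incompatibility, arXiv:2511.15954 (2025).
\bibitem{Pol} S. Polak, Symmetry reduction to optimize a graph-based polynomial from queueing theory, arXiv preprint (2021).
\bibitem{Rai} E.M. Rains, A semidefinite program for distillable entanglement, \emph{IEEE Trans. Inform. Theory} 47 (2001), 2921--2933.
\bibitem{Sch} A. Schrijver, A comparison of the Delsarte and Lov\'asz bounds, \emph{IEEE Trans. Inform. Theory} 25 (1979), 425--429.
\bibitem{WG} N. Wyderka and O. G\"uhne, Characterizing quantum states via sector lengths, \emph{J. Phys. A} 53 (2020), 345302.
\end{thebibliography}

\end{document}
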